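\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Lring}{\mathcal{L}_{\mathrm{ring}}}
\newcommand{\Lval}{\mathcal{L}_{\mathrm{val}}}
\newcommand{\perf}{\mathrm{perf}}
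\newcommand{\substruct}{\preccurlyeq}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}

\title{Twisted spines: automatic definability in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fields $k$ such that every henselian valuation with residue field $k$ is definable in the language of rings. Boissonneau, De Mase, Jahnke and Touchard showed that in characteristic $0$ these are the fields which are not t-henselian, and left open the case of perfect fields of positive characteristic. We prove that their theorem fails for perfect fields in every positive characteristic. We then characterize, in all characteristics and both with and without parameters, the complete theories of fields all of whose models have this property. The passage to theories cannot be avoided: the countable perfect fields of characteristic $p$ with the property form a complete coanalytic set, which is not closed under elementary equivalence.
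\end{abstract}
\maketitle

\section{Introduction}

Krapp, Kuhlmann and Link \cite{KKL} asked which value groups and which residue fields force a henselian valuation to be definable. Boissonneau, De Mase, Jahnke and Touchard \cite{BDJT} settled this for value groups and for residue fields of characteristic $0$. The subject of this paper is the remaining case, that of residue fields of positive characteristic.

\subsection{Automatic definability}

For a field $k$, let $\Hc(k)$ be the elementary class of henselian valued fields $(K,v)$ with $Kv\equiv k$. The first of the following notions is taken from \cite{BDJT}.

\begin{definition}
Let $k$ be a field.
\begin{itemize}
\item $k$ has \emph{automatic definability} (resp.\ \emph{automatic $\emptyset$-definability}) if every henselian valuation with residue field $k$ is definable (resp.\ $\emptyset$-definable) in the language of rings.
\item $k$ has \emph{uniform definability} if there is a ring formula $\varphi(x,\bar y)$ such that in each $(K,v)\in\Hc(k)$ some instance of $\varphi$ defines $\Oc_v$. It has \emph{uniform $\emptyset$-definability} if $\bar y$ can be taken empty.
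\end{itemize}
\end{definition}

A field is \emph{t-henselian} if it is elementarily equivalent to a field with a non-trivial henselian valuation. Consider the conditions
\begin{enumerate}
\item[(a)] $k$ is not t-henselian,
\item[(b)] $k$ has uniform $\emptyset$-definability,
\item[(c)] $k$ has automatic $\emptyset$-definability,
\item[(d)] $k$ has automatic definability.
\end{enumerate}
Each implies the next; the first implication is \cite[Proposition 5.5]{FJ15}. By \cite[Theorem 4.2]{BDJT}, all four are equivalent in characteristic $0$. It is observed in \cite[Remark 4.3]{BDJT} that imperfect fields can satisfy (d) without (a), and the following is left open.

\begin{question}
Are (a)--(d) equivalent for perfect fields of positive characteristic?
\end{question}

We show that no two of them are.

\begin{thmx}\label{thmA}
Let $p$ be a prime. Each of the implications
\[\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Rightarrow\mathrm{(d)}\]
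is strict among countable perfect fields of characteristic $p$. In particular, there is a perfect field $k$ of characteristic $p$ with a non-trivial henselian valuation such that a single parameter-free formula defines every henselian valuation with residue field $k$.
\end{thmx}

\noindent This combines Propositions \ref{prop:ex1} and \ref{prop:ex2} with Corollary \ref{cor:nonelem}. The examples have to be large: (a)--(d) remain equivalent for perfect fields of finite transcendence degree and for perfect fields with small absolute Galois group (Proposition \ref{prop:tame}). We are thus led to ask:

\begin{question}\label{q:replace}
What replaces t-henselianity in arbitrary characteristic?
\end{question}

\subsection{Reflective fields}

The answer is that the henselian valuation has to reproduce the field in its residue field.

\begin{definition}\label{def:refl}
Let $k$ be a field.
\begin{itemize}
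\item $k$ is \emph{weakly reflective} if there is a non-trivially valued henselian field $(L,u)$ with $L\equiv k\equiv Lu$.
\item $k$ is \emph{strongly reflective} if there is a non-trivially valued henselian field $(L,u)$ such that $k\substruct L$, the valuation $u$ is trivial on $k$, and the induced embedding $k\to Lu$ is elementary.
\end{itemize}
\end{definition}

\begin{thmx}\label{thmB}
Let $k$ be a field of any characteristic, perfect or not. The following are equivalent:
\begin{enumerate}
\item $k$ is not weakly reflective,
\item every $k'\equiv k$ has automatic $\emptyset$-definability,
\item $k$ has uniform $\emptyset$-definability.
\end{enumerate}
The following are also equivalent:
\begin{enumerate}
\item $k$ is not strongly reflective,
\item every $k'\equiv k$ has automatic definability,
\item $k$ has uniform definability.
\end{enumerate}
If $k$ is saturated, or countable and recursively saturated, then in both lists it is enough to require (2) for $k'=k$.
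\end{thmx}

\noindent This is proven as Theorems \ref{thm:weak} and \ref{thm:strong} and Corollary \ref{cor:respl}. In characteristic $0$, both kinds of reflectivity coincide with t-henselianity by \cite[Proposition 4.1]{BDJT}. The non-definable valuations of \cite{BDJT} are obtained from the Ax--Kochen/Ershov principle. No such principle is available here, and we use a diagonal construction in a recursively saturated field instead.

Theorem \ref{thmB} answers Question \ref{q:replace} for complete theories and for sufficiently rich fields. One question remains:

\begin{question}
Is there a criterion for the automatic definability of an individual field?
\end{question}

\subsection{Individual fields}

For countable fields, automatic definability is by its definition a coanalytic condition, as it quantifies over all countable valued fields. We prove that it cannot be brought into any simpler form.

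\begin{thmx}\label{thmC}
Let $p$ be a prime. Among the countable perfect fields of characteristic $p$, those with automatic definability form a complete coanalytic set, and so do those with automatic $\emptyset$-definability. In particular, neither property is expressible by a sentence of $\mathcal L_{\omega_1\omega}$. Neither property is preserved under elementary extensions.
\end{thmx}

\noindent This is Theorem \ref{thm:complete} together with Corollary \ref{cor:nonelem}.

\medskip

Section \ref{sec:refl} relates definability to reflectivity. In Section \ref{sec:spines} we attach to a valued field of residue characteristic $p$ a definable chain, indexed by twists of the Artin--Schreier polynomial, and show that this chain can be prescribed at will. Section \ref{sec:auto} deduces Theorems \ref{thmA} and \ref{thmC}. Section \ref{sec:tame} compares these results with what tame valuations can achieve.

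\subsection{Remarks on earlier work}

Residue fields which force existential or universal definability were characterized by Anscombe and Fehm \cite{AF17}. Our use of Beth's theorem follows \cite{FJ15}, \cite{AJ18} and \cite{BDJT}, and reflectivity is modelled on the self-similar valued fields of \cite{AJ18} and the augmentable structures of \cite{BDJT}. The proof of Proposition \ref{prop:diag} is a finite extension argument of the kind used in the definability theorem of Kueker and Reyes, see \cite{Rey70}.

Our examples rest on Artin--Schreier defect, whose prototype is Abhyankar's series $\sum_{n\geq1}t^{-1/p^n}$. Kuhlmann and Rzepka \cite{KR23} attach a convex subgroup to each Galois extension of degree $p$ with independent defect. Ketelsen, Ramello and Szewczyk \cite{KRS} were the first to use this to define henselian valuations; see \cite{AHJKN} for a parameter-free version in rank one. The construction closest to ours is Kuhlmann's \cite{Kuh25}, which produces perfect henselian fields where a prescribed set of convex subgroups carries defect. What we add is the twisting by residue classes. It lets each convex subgroup carry a prescribed subset of the residue field, so that a bounded definable set can index an unbounded chain of coarsenings.

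\subsection{Notation}

For a valued field $(K,v)$ we write $\Oc_v$, $\mf_v$, $Kv$, $vK$ and $\res_v$ for the valuation ring, its maximal ideal, the residue field, the value group and the residue map. The trivial valuation counts as henselian, and valued fields may have mixed characteristic. The language of rings is $\Lring$, and $\Lval$ adds a predicate for the valuation ring. \emph{Definable} means $\Lring$-definable with parameters. Hahn series fields are written $E((t^\Gamma))$.

We use freely that a composite valuation is henselian if and only if both components are, and that $v$ is henselian if and only if every polynomial
\begin{equation}\label{eq:hensel}
X^d+X^{d-1}+a_{d-2}X^{d-2}+\dots+a_0\qquad(d\geq 2)
\end{equation}
with all $a_i\in\mf_v$ has a root \cite[Section 4.1]{EP05}.

\section{Definability and Reflectivity}\label{sec:refl}

We need three classical results.

\begin{fact}[Beth, {\cite[Theorem 6.6.4]{Hodges}}]\label{fact:beth}
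Let $T$ be a theory of valued fields in $\Lval$ expanded by constants. Suppose that any two models of $T$ with the same underlying field and the same constants have the same valuation ring. Then one $\Lring$-formula in these constants defines the valuation ring in all models of $T$.
\end{fact}

\begin{fact}[{\cite[Theorems 4.4.2 and 3.2.11]{EP05}}]\label{fact:comp}
If $u$ and $w$ are incomparable henselian valuations on a field $K$, then $Ku$ and $Kw$ are algebraically closed.
\end{fact}

Indeed, both induce non-trivial valuations on the residue field of their finest common coarsening, and that field is separably closed.

We call a field $k$ \emph{resplendent} if the following holds. Let $\Sigma$ be a recursive set of sentences in $\Lring$ expanded by finitely many parameters from $k$ and finitely many new symbols. If some elementary extension of $k$ expands to a model of $\Sigma$, then so does $k$.

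\begin{fact}[{\cite{BS76}, \cite[Chapter 15]{Kaye}, \cite[Chapter 9]{Poizat}}]\label{fact:respl}
Saturated fields and countable recursively saturated fields are resplendent. Every countable field has a countable recursively saturated elementary extension.
\end{fact}

\begin{lemma}\label{lem:elem}
The weakly reflective fields form an elementary class, and so do the strongly reflective fields. Algebraically closed fields belong to both.
\end{lemma}

\begin{proof}
Taking ultraproducts of the witnesses $(L,u)$ shows that both classes are closed under ultraproducts. The first is closed under elementary equivalence by definition. The second is closed under elementary substructures. It is then closed under elementary equivalence as well, since any $k'\equiv k$ embeds elementarily in an ultrapower of $k$. For algebraically closed $k$, take $L=k((t^\Q))$.
\end{proof}

\subsection{Without parameters}

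\begin{theorem}\label{thm:weak}
For any field $k$, the following are equivalent:
\begin{enumerate}
\item $k$ is not weakly reflective,
\item every $k'\equiv k$ has automatic $\emptyset$-definability,
\item $k$ has uniform $\emptyset$-definability.
\end{enumerate}
If they fail, there is $(K,v)\in\Hc(k)$ with $K\equiv k$ and $v$ not $\emptyset$-definable.
\end{theorem}

\begin{proof}
Assume (1), and let $(K,u),(K,w)\in\Hc(k)$. By Lemma \ref{lem:elem}, $k$ is not algebraically closed, so we may assume $\Oc_u\subseteq\Oc_w$ by Fact \ref{fact:comp}. Then $u$ induces on $Kw\equiv k$ a henselian valuation with residue field $Ku\equiv k$. By (1) it is trivial, so $\Oc_u=\Oc_w$. Fact \ref{fact:beth} gives (3), and (3) clearly implies (2).

Now let $(L,u)$ witness that $k$ is weakly reflective. By the Keisler--Shelah theorem we may assume $Lu\cong L$. Composing $u$ with itself repeatedly gives infinitely many henselian valuations on $L$ with residue field isomorphic to $L$. Finitely many parameter-free formulas cannot define them all. Compactness therefore yields $(K,v)$ as in the last assertion, and (2) fails for $k'=Kv$.
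\end{proof}

\subsection{With parameters}

The preceding argument breaks down with parameters, since infinitely many valuations may well lie in one definable family. We diagonalize against all definable sets.

\begin{proposition}\label{prop:diag}
Let $K$ be a countable, recursively saturated, strongly reflective field. Then $K$ has a henselian valuation $v$ which is not definable and satisfies $Kv\equiv K$.
\end{proposition}

\begin{proof}
Let $V$ be the set of henselian valuations on $K$ with residue field elementarily equivalent to $K$. It contains the trivial valuation. Suppose that all its members are definable.

Let $v,v'\in V$, let $A\subseteq K$ be finite, and let $\bar a$ enumerate $A\cap\Oc_v$. Call $v'$ an \emph{$A$-refinement} of $v$ if
\[A\cap\Oc_v\subseteq\Oc_{v'}\subseteq\Oc_v\qquad\text{and}\qquad(Kv,\res_v\bar a)\equiv(Kv',\res_{v'}\bar a).\]
Every $v\in V$ is an $A$-refinement of itself, and we claim that it has another one. Since $v$ is definable, $Kv$ is countable and recursively saturated, hence resplendent. It is strongly reflective by Lemma \ref{lem:elem}. Consider the recursive set of sentences saying that $u$ is a non-trivial henselian valuation whose ring contains the tuple $\res_v\bar a$, and that each formula true of this tuple is true of its residue in the residue field of $u$. This set is satisfied on an elementary extension of $Kv$, hence on $Kv$. The composite of $v$ and $u$ is the required refinement.

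Enumerate the definable subsets $D_0,D_1,\dots$ of $K$, as well as the formulas $\varphi(\bar x,y)$. Starting from the trivial valuation, we choose $v_n\in V$ and finite sets $A_0\subseteq A_1\subseteq\cdots$ with union $K$ such that:
\begin{enumerate}
\item[(i)] $v_{n+1}$ is an $A_n$-refinement of $v_n$;
\item[(ii)] $A_{n+1}$ meets the symmetric difference of $\Oc_{v_{n+1}}$ and $D_n$;
\item[(iii)] if $\varphi$ is among the first $n$ formulas, $\bar a$ is a tuple from $A_n\cap\Oc_{v_n}$, and $\exists y\,\varphi(\res_{v_{n+1}}\bar a,y)$ holds in $Kv_{n+1}$, then some element of $A_{n+1}\cap\Oc_{v_{n+1}}$ has a witness as its residue.
\end{enumerate}
This is possible: of two distinct $A_n$-refinements of $v_n$, at least one has valuation ring different from $D_n$, and (iii) requires only finitely many elements.

Let $\Oc_v=\bigcap_n\Oc_{v_n}$. This is a valuation ring with maximal ideal $\bigcup_n\mf_{v_n}$, so it is henselian by criterion \eqref{eq:hensel}. By (i) we have $\Oc_v\cap A_n=\Oc_{v_n}\cap A_n$ for all $n$. Hence $v$ is not definable, by (ii).

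For a tuple $\bar a$ from $\Oc_v$ and a formula $\psi$, condition (i) shows that the truth value of $\psi(\res_{v_n}\bar a)$ in $Kv_n$ is constant from the first $n$ with $\bar a\subseteq A_n$ onwards. We check by induction on $\psi$ that it equals the truth value of $\psi(\res_v\bar a)$ in $Kv$. For atomic formulas this follows from $\mf_v=\bigcup_n\mf_{v_n}$, and Boolean combinations are immediate. For an existential quantifier, one direction is the induction hypothesis, and the other is the induction hypothesis applied to the witness provided by (iii). In particular $Kv\equiv K$. So $v$ is a non-definable member of $V$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:strong}
For any field $k$, the following are equivalent:
\begin{enumerate}
\item $k$ is not strongly reflective,
\item every $k'\equiv k$ has automatic definability,
\item $k$ has uniform definability.
\end{enumerate}
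If they fail, there is $(K,v)\in\Hc(k)$ with $K\equiv k$ and $v$ not definable.
\end{theorem}

\begin{proof}
If (1) fails, apply Proposition \ref{prop:diag} to a countable recursively saturated $K\equiv k$. This gives the last assertion and $(2)\Rightarrow(1)$.

For $(1)\Rightarrow(2)$, suppose that $(K,v)\in\Hc(k)$ and that $v$ is not definable. Fact \ref{fact:beth}, applied to the elementary diagram of $(K,v)$, gives a field $K^*\supseteq K$ with distinct valuations $u$ and $w$ such that $(K,v)\substruct(K^*,u)$ and $(K,v)\substruct(K^*,w)$. If $u$ and $w$ are incomparable, then $k$ is algebraically closed and hence strongly reflective. Otherwise, say $\Oc_u\subsetneq\Oc_w$. Then $Kv\substruct K^*w$, and $u$ induces a non-trivial henselian valuation on $K^*w$ with residue field $K^*u$. This valuation is trivial on $Kv$ and induces the natural elementary embedding $Kv\to K^*u$. So $Kv$ is strongly reflective, and so is $k$ by Lemma \ref{lem:elem}.

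Finally, (3) implies (2). If (2) holds, then by compactness there are finitely many formulas $\varphi_i(x,\bar y_i)$ whose instances suffice throughout $\Hc(k)$. The formula $\bigvee_i(z_i=0\wedge\varphi_i(x,\bar y_i))$ then witnesses (3).
\end{proof}

\begin{corollary}\label{cor:respl}
A resplendent field $k$ has automatic definability (resp.\ automatic $\emptyset$-definability) if and only if it is not strongly (resp.\ weakly) reflective.
\end{corollary}

\begin{proof}
One direction is contained in the two theorems. Suppose that $k$ is strongly (resp.\ weakly) reflective, and take $(K,v)$ as in their last assertions. After passing to ultrapowers, we may assume $Kv\cong K$ and $k\substruct K$. A recursive set of sentences expresses that a predicate is a henselian valuation ring, that it is not definable (resp.\ not $\emptyset$-definable), and that a new function symbol induces an isomorphism from its residue field onto the whole field. This set is satisfied on $K$, hence on $k$.
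\end{proof}

\section{Twisted Artin--Schreier Spines}\label{sec:spines}

From now on $p$ is a prime and $q=p^2$. For a non-zero element $c$ of a field, put
\[\wp_c(Y)=cY^q-Y.\]
In characteristic $p$ this polynomial is additive and separable.

\subsection{The spine of a valued field}

\begin{definition}
Let $(K,v)$ be a henselian valued field of residue characteristic $p$. For $c\in\Oc_v^\times$, let
\[B_c(K)=\{x\in K\mid x\Oc_v\subseteq\wp_c(K)+\Oc_v\}.\]
The family $(B_c(K))_c$ is the \emph{spine} of $(K,v)$.
\end{definition}

The name is chosen by analogy with the spines of ordered abelian groups used in \cite{BDJT}. The sets $B_c(K)$ are $\Oc_v$-submodules of $K$, so they form a chain, and they are $\Lval$-definable uniformly in $c$. If $d$ is a unit, then $\wp_{cd^{q-1}}(y)=d^{-1}\wp_c(dy)$, so $B_{cd^{q-1}}(K)=B_c(K)$. By Hensel's lemma, $B_c(K)$ therefore depends only on the class of $\res_v(c)$ modulo $(q-1)$-th powers. We will also write $B_c(K)$ for $c\in(Kv)^\times$.

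The next lemma says that the spine of a residue field is always visible from above. It holds in mixed characteristic too.

\begin{lemma}\label{lem:transfer}
Let $w$ be a coarsening of $v$, give $Kw$ the induced valuation $\bar v$, and let $c\in(Kv)^\times$.
\begin{enumerate}
\item If $B_c(Kw)\neq Kw$, then $B_c(K)=\res_w^{-1}(B_c(Kw))\subsetneq\Oc_w$.
\item If $B_c(Kw)=Kw$, then $B_c(K)\supseteq\Oc_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $c$ to $\Oc_v^\times$. If $w(y)<0$, then $w(\wp_c(y))=qw(y)<0$. Moreover $\mf_w\subseteq\Oc_v$. Hence an element $x\in\Oc_w$ lies in $\wp_c(K)+\Oc_v$ if and only if $\res_w(x)$ lies in $\wp_{\res_w(c)}(Kw)+\Oc_{\bar v}$. As $\res_w(x\Oc_v)=\res_w(x)\Oc_{\bar v}$, we get
\[B_c(K)\cap\Oc_w=\res_w^{-1}(B_c(Kw)).\]
Both assertions follow, since the $\Oc_v$-modules $B_c(K)$ and $\Oc_w$ are comparable.
\end{proof}

\subsection{Independence of the twists}

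Let $F\supseteq\F_q$ be a field. Call $c,d\in F^\times$ \emph{similar} if $d/c$ or $d/c^p$ is a $(q-1)$-th power in $F$. This is an equivalence relation because $c^{p^2}=c\cdot c^{q-1}$.

\begin{lemma}\label{lem:indep}
Suppose that $c,d\in F^\times$ are not similar, and let $F'=F(y)$ with $\wp_d(y)\in F$. Then $\wp_c(F')\cap F=\wp_c(F)$.
\end{lemma}

\begin{proof}
Let $M_c$ and $M_d$ be the kernels of $\wp_c$ and $\wp_d$ in a separable closure. They are one-dimensional $\F_q$-vector spaces, on which the absolute Galois group of $F$ acts through the Kummer characters $\chi_c$ and $\chi_d$ of $c^{-1}$ and $d^{-1}$. The module $M_c\otimes_{\F_p}\F_q$ is the sum of the characters $\chi_c$ and $\chi_c^p$, and likewise for $d$. By Kummer theory and our assumption, $\{\chi_c,\chi_c^p\}$ and $\{\chi_d,\chi_d^p\}$ are disjoint. So $M_c$ and $M_d$ have no common composition factor as Galois modules over $\F_p$.

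The extension $N=F(M_c,M_d)$ is Galois of degree prime to $p$, and $N(y)/F$ is Galois as well. Let $G$ be its group and $P=\Gal(N(y)/N)$. Suppose that $z\in F'$ and $\wp_c(z)=b\in F$. The maps
\[P\to M_d,\ \sigma\mapsto\sigma y-y,\qquad\text{and}\qquad P\to M_c,\ \sigma\mapsto\sigma z-z,\]
are homomorphisms, equivariant for the action of $G$ on $P$ by conjugation. The first is injective, so the second is zero. Hence $z\in N$, and $[N:F]^{-1}\operatorname{Tr}_{N/F}(z)$ is a preimage of $b$ in $F$.
\end{proof}

Let $E\supseteq\F_q$ be a perfect field and $C\subseteq E^\times$. We denote by $E\langle t\rangle_C$ the smallest subfield $L$ of $E((t^\Q))$ such that
\begin{itemize}
\item $L$ contains $E(t^\Q)$ and is henselian for the $t$-adic valuation $v_t$,
\item if $y\in E((t^\Q))$ and $\wp_d(y)\in L$ for some $d\in C$, then $y\in L$.
\end{itemize}
It is obtained from the henselization of $E(t^\Q)$ by adjoining such elements $y$ one at a time and taking unions. Thus it is algebraic over the perfect field $E(t^\Q)$, so it is perfect, and its residue field is $E$. If $E'\supseteq E$ is perfect, then $E'\langle t\rangle_C\cap E((t^\Q))$ has both properties, so $E\langle t\rangle_C\subseteq E'\langle t\rangle_C$.

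\begin{lemma}\label{lem:step}
Let $L=E\langle t\rangle_C$.
\begin{enumerate}
\item If $d\in C$, then $L=\wp_d(L)+E$.
\item If $c\in E^\times$ is similar in $E$ to no element of $C$, then $t^{-r}\notin\wp_c(L)+\Oc_{v_t}$ for all rational $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\in E^\times$, let $T_d(b)=(b/d)^{1/q}$. If the support of $b\in E((t^\Q))$ consists of negative numbers, then
\[s_d(b)=\sum_{n\geq1}T_d^n(b)\]
is a well-defined Hahn series, because for each $\varepsilon>0$ only finitely many summands have exponents below $-\varepsilon$. It satisfies $\wp_d(s_d(b))=b$. Series of positive value lie in the image of $\wp_d$ by Hensel's lemma. So if $b\in L$ has constant term $e$, then $b-e=\wp_d(y)$ for some $y\in E((t^\Q))$. If $d\in C$, then $y\in L$. This proves (1).

Suppose that (2) fails. By Hensel's lemma, $t^{-r}-e\in\wp_c(L)$ for some $e\in E$. Let $L_0$ be the henselization of $E(t^\Q)$. In a field between $L_0$ and $L$, the element $c$ is still similar to no element of $C$, as one sees by taking residues. Applying Lemma \ref{lem:indep} along the tower from $L_0$ to $L$, we find $y\in L_0$ with $\wp_c(y)=t^{-r}-e$. Then $\wp_c(y-s_c(t^{-r}))=-e$, so $v_t(y-s_c(t^{-r}))\geq0$. The support of $y$ therefore contains $-r/q^n$ for all $n\geq1$. But $L_0$ lies in the henselian field $\bigcup_mE((t^{1/m}))$, where each element has exponents of bounded denominator.
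\end{proof}

\subsection{Prescribing the spine}

Let $\kappa\supseteq\F_q$ be a perfect field and $I$ a linear order. A \emph{labelling} is a map $\lambda\colon\kappa^\times\to I\cup\{\infty\}$ which is constant on similarity classes, where $\infty$ lies above $I$. For an initial segment $J$ of $I$, let $\lambda_J$ be the labelling obtained by changing all values outside $J$ to $\infty$.

For $S\subseteq I$, let $\Gamma_S=\bigoplus_{i\in S}\Q e_i$, ordered so that the $e_i$ are positive and the \emph{largest} index dominates. Write $t_i^r=t^{re_i}$. For finite $S$ we define a perfect subfield $F_S$ of $\kappa((t^{\Gamma_S}))$ by recursion. Put $F_\emptyset=\kappa$, and for $i=\max S$ put
\[F_S=F_{S\setminus\{i\}}\langle t_i\rangle_{C_i},\qquad\text{where }C_i=\{d\in\kappa^\times\mid\lambda(d)\neq i\}.\]
Here we identify $\kappa((t^{\Gamma_S}))$ with $\kappa((t^{\Gamma_{S\setminus\{i\}}}))((t_i^\Q))$. An induction on $|S'|$, distinguishing whether $\max S'$ lies in $S$, shows that $S\subseteq S'$ implies $F_S\subseteq F_{S'}$. Let
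\[F(\kappa,I,\lambda)=\bigcup_{S\subseteq I\text{ finite}}F_S\ \subseteq\ \kappa((t^{\Gamma_I})),\]
equipped with the power series valuation $v$. For an initial segment $J$, let $v_J$ be the coarsening given by the convex subgroup $\Gamma_J$, and let $\Oc_J$ be its ring. We write $\Oc_{<i}$ when $J=\{j\in I\mid j<i\}$, so that $\Oc_{<\infty}$ is the whole field. The rings $\Oc_{<i}$ increase strictly with $i$. If $I$ is non-empty and has no maximum, those with $i\in I$ cover the field.

\begin{theorem}\label{thm:spine}
Let $F=F(\kappa,I,\lambda)$.
\begin{enumerate}
\item $F$ is perfect and algebraic over $\kappa(t^{\Gamma_I})$, and $(F,v)$ is henselian with residue field $\kappa$ and value group $\Gamma_I$.
\item For each initial segment $J$, we have $Fv_J=F(\kappa,J,\lambda_J)$.
\item Every isomorphism $(\kappa,I,\lambda)\to(\kappa',I',\lambda')$, acting on coefficients and exponents, induces an isomorphism $F\to F(\kappa',I',\lambda')$.
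\item $B_c(F)=\Oc_{<\lambda(c)}$ for all $c\in\kappa^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
On $F_S$, the valuation $v$ is a composite of finitely many henselian valuations. Thus (1) holds for each $F_S$ in place of $F$, with $S$ in place of $I$, and passes to the directed union. On $F_S$, the residue map of $v_J$ is the composite of the $t_i$-adic residue maps for $i\in S\setminus J$. It maps $F_S\cap\Oc_J$ onto $F_{S\cap J}$ and fixes this field pointwise, which gives (2). Assertion (3) holds because no choices were made in the construction.

For (4), let $J=\{j\in I\mid j<\lambda(c)\}$. Then $c\in C_j$ for all $j\in J$. By Lemma \ref{lem:step}(1) and induction, $F_S=\wp_c(F_S)+\kappa$ for all finite $S\subseteq J$. Every element of $\Oc_J$ is the sum of an element of such an $F_S$ and an element of $\mf_{v_J}\subseteq\Oc_v$. Hence $\Oc_J\subseteq\wp_c(F)+\Oc_v$, and so $\Oc_J\subseteq B_c(F)$.

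If $\lambda(c)=\infty$ we are done. Otherwise let $i=\lambda(c)$, and suppose that some $x\notin\Oc_J$ lies in $B_c(F)$. Then $t_i^{-r}\in x\Oc_v$ for some rational $r>0$, so
\[t_i^{-r}=\wp_c(y)+a\qquad\text{with }y\in F,\ a\in\Oc_v.\]
Necessarily $y\in\Oc_{J\cup\{i\}}$. Taking residues for $v_{J\cup\{i\}}$, we may assume that $y,a\in F_S$ with $\max S=i$. Now $c$ is similar to no element of $C_i$ in $\kappa$, and hence to none in $F_{S\setminus\{i\}}$, whose residue field is $\kappa$. Since $a$ has non-negative $t_i$-adic value, this contradicts Lemma \ref{lem:step}(2).
\end{proof}

\section{Automatic Definability for Perfect Fields}\label{sec:auto}

Throughout this section, $D$ is a countably infinite set of indeterminates and $\kappa$ is the perfect hull of $\F_q(D)$. For $x\in D$, let $\langle x\rangle$ be its similarity class in $\kappa^\times$. For distinct $x,y\in D$, let $\langle x,y\rangle=\langle x\rangle\cdot\langle y\rangle$, which is a union of similarity classes. All these sets are pairwise disjoint. Indeed, for $z\in D$, the $z$-adic value of an element of one of them is non-zero in $\Z[1/p]/(q-1)$ exactly when $z$ is one of the displayed indeterminates.

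\begin{lemma}\label{lem:kappa}
The field $\kappa$ is not t-henselian.
\end{lemma}

\begin{proof}
A field of characteristic $p$ with a non-trivial henselian valuation satisfies the following sentence: there is $a\neq0$ such that, for all $x\neq0$, one of $1+ax$ and $1+a/x$ is a $(q-1)$-th power. Any non-zero $a$ of positive value is a witness. Given $a\in\kappa^\times$, choose $x\in D$ not occurring in $a$. Each of $1+ax$ and $1+a/x$ has value $1$ for some valuation on $\kappa$ with value group $\Z[1/p]$. So neither is a $(q-1)$-th power.
\end{proof}

\begin{remark}\label{rem:setup}
By Theorem \ref{thm:weak}, one parameter-free formula $\theta$ defines the valuation throughout $\Hc(\kappa)$. Let $k=F(\kappa,I,\lambda)$ and $(K,w)\in\Hc(k)$. Then $\theta$ defines a henselian valuation $\bar v$ on $Kw$, and $(Kw,\bar v)$ is elementarily equivalent to $k$ with its power series valuation. The composite $v$ of $w$ and $\bar v$ is henselian with residue field elementarily equivalent to $\kappa$, so $\theta$ also defines $v$ on $K$. Consequently, the residue field $Kv$ and the spine of $(K,v)$ are interpretable in the ring $K$, by parameter-free formulas which do not depend on $(K,w)$. We keep this notation below.
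\end{remark}

\subsection{Two counterexamples}

\begin{proposition}\label{prop:ex1}
There is a countable perfect field of characteristic $p$ which has a non-trivial henselian valuation and has uniform $\emptyset$-definability.
\end{proposition}

\begin{proof}
Let $\lambda\colon\kappa^\times\to\omega$ induce a bijection between the similarity classes and $\omega$, and let $k=F(\kappa,\omega,\lambda)$. By Theorem \ref{thm:spine}, every $B_c(k)$ is a proper subset of $k$, and their union is $k$. This is a first-order statement. So it holds in $Kw$ for every $(K,w)\in\Hc(k)$, and Lemma \ref{lem:transfer} gives
\[\Oc_w=\bigcup_{c\in(Kv)^\times}B_c(K).\]
By Remark \ref{rem:setup}, this is a uniform parameter-free definition.
\end{proof}

\begin{proposition}\label{prop:ex2}
There is a countable perfect field of characteristic $p$ which has uniform definability but does not have automatic $\emptyset$-definability. In particular, it is weakly but not strongly reflective.
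\end{proposition}

\begin{proof}
Let $I=\Z\times\omega$, ordered lexicographically, and $D=\{x_{n,m}\mid(n,m)\in I\}$. Let $\lambda$ take the value $(n,0)$ on $\langle x_{n,m}\rangle$ for all $m$, the value $(n,m)$ on $\langle x_{n,0},x_{n,m}\rangle$ for $m\geq1$, and the value $\infty$ elsewhere. Put $J=\{(n,m)\mid n\leq0\}$ and $k=F(\kappa,J,\lambda_J)$.

The valuation $v_J$ on $F(\kappa,I,\lambda)$ is henselian with residue field $k$. The shift $n\mapsto n+1$ induces an automorphism of this field which moves $\Oc_J$. So $v_J$ is not $\emptyset$-definable.

For a non-zero residue $a$, let $Z(a)$ be the set of non-zero residues $c$ which are not similar to $a$ and satisfy $B_c=B_a$. In $k$ we have $Z(x_{0,0})=\bigcup_{m\geq1}\langle x_{0,m}\rangle$, and $B_{x_{0,0}c}(k)=\Oc_{<(0,m)}$ for $c\in\langle x_{0,m}\rangle$. Hence $k$ satisfies the following first-order statement: there is $a$ such that $B_a$ and all $B_{ac}$ with $c\in Z(a)$ are proper subsets of the field, and the latter sets cover the field.

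Let $(K,w)\in\Hc(k)$, and choose $a\in Kv$ witnessing this statement in $Kw$. Since $B_a(Kw)\neq Kw$, Lemma \ref{lem:transfer} shows that $Z(a)$ is the same whether it is computed in $K$ or in $Kw$. The same lemma gives
\[\Oc_w=\bigcup_{c\in Z(a)}B_{ac}(K).\]
This is a uniform definition with one parameter, namely a lift of $a$.
\end{proof}

\subsection{The complexity of automatic definability}

We regard countably infinite graphs and fields as structures with universe $\omega$, so that they form standard Borel spaces. An analytic (resp.\ coanalytic) set is \emph{complete} if every analytic (resp.\ coanalytic) subset of a Polish space is its preimage under a Borel map. Such a set is not Borel.

\begin{fact}[{\cite{FS89}, see also \cite[Section 27]{Kechris}}]\label{fact:graphs}
The set of pairs $(X,Y)$ of isomorphic graphs on $\omega$ is complete analytic.
\end{fact}

The same holds for connected graphs, since two graphs are isomorphic if and only if they become so after adding to each a vertex adjacent to all others.

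\begin{proposition}\label{prop:reduction}
There is a Borel map $(X,Y)\mapsto k_{X,Y}$ from pairs of connected graphs on $\omega$ to countable perfect fields of characteristic $p$ such that:
\begin{enumerate}
\item if $X\not\cong Y$, then $k_{X,Y}$ has automatic $\emptyset$-definability;
\item if $X\cong Y$, then $k_{X,Y}$ does not have automatic definability.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D=D_0\cup D_1$, where $D_0=\{x_n\mid n\in\omega\}$ and $D_1=\{y_{r,n}\mid r\in\Q,\ n\in\omega\}$. Let $G$ be the graph on $D$ with the following components: a copy of $X$ on $(x_n)_n$, a copy of $X$ on $(y_{r,n})_n$ for each $r<\sqrt2$, and a copy of $Y$ on $(y_{r,n})_n$ for each $r>\sqrt2$. Let $I$ be $\Q$ with three new points $i_0<i_1<i_2$ added at the bottom, and let $J=\{i_0,i_1,i_2\}\cup\Q_{<\sqrt2}$. Define a labelling $\lambda=\lambda_{X,Y}$ with values in $J\cup\{\infty\}$ by
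\[
\lambda(c)=\begin{cases}
i_0&\text{if }c\in\langle x\rangle\text{ with }x\in D_0,\\
i_1&\text{if }c\in\langle y\rangle\text{ with }y\in D_1,\\
i_2&\text{if }c\in\langle z,z'\rangle\text{ for an edge }\{z,z'\}\text{ of }G,\\
r&\text{if }c\in\langle x_n,y_{r,n}\rangle\text{ with }r<\sqrt2,\ n\in\omega,\\
\infty&\text{otherwise.}
\end{cases}
\]
Put $k_{X,Y}=F(\kappa,J,\lambda_{X,Y})$. Thus each level $r<\sqrt2$ records an isomorphism from $D_0$ onto the component with index $r$. The idea is that this pattern can be continued beyond $\sqrt2$ exactly when $X\cong Y$.

\smallskip
\emph{The map is Borel.} Every $k_{X,Y}$ is contained in the relative algebraic closure $\Omega$ of $\kappa(t^{\Gamma_J})$ in $\kappa((t^{\Gamma_J}))$. This is a countable field which does not depend on $(X,Y)$. Henselization commutes with directed unions. So an element of $E\langle t\rangle_C$ already lies in $E_0\langle t\rangle_{C_0}$, where $C_0\subseteq C$ is finite and $E_0$ is the perfect hull of a finitely generated subfield of $E$. By induction on $|S|$, membership of a given element in $F_S$ is therefore guaranteed by finitely many conditions of the form $\lambda(d)\neq i$. Each such condition depends on at most one pair of vertices of $X$ or $Y$. Hence $\{(X,Y)\mid z\in k_{X,Y}\}$ is open for every $z\in\Omega$. Listing the elements of $k_{X,Y}$ in the order of a fixed enumeration of $\Omega$ gives a Borel map.

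\smallskip
\emph{Proof of (1).} Let $(K,w)$ be henselian with $Kw=k_{X,Y}$, and let $v$ be as in Remark \ref{rem:setup}, so that $Kv=\kappa$. For $i\in J$, put $R_i=\res_w^{-1}(\Oc_{<i})$. These rings increase strictly with $i$, and their union is $\Oc_w$. By Theorem \ref{thm:spine} and Lemma \ref{lem:transfer},
\[B_c(K)=R_{\lambda(c)}\ \text{ if }\lambda(c)\neq\infty,\qquad B_c(K)\supseteq\Oc_w\ \text{ if }\lambda(c)=\infty.\]
The three smallest members of the spine thus single out the subsets $\lambda^{-1}(i_0)$, $\lambda^{-1}(i_1)$ and $\lambda^{-1}(i_2)$ of $\kappa^\times$. Identifying $z\in D$ with the class $\langle z\rangle$, we obtain a parameter-free interpretation of $(G,D_0,D_1)$ in the ring $K$.

For $x\in D_0$ and $y\in D_1$, let
\[B(x,y)=\bigcap_{c\in\langle x,y\rangle}B_c(K).\]
This set equals $R_r$ if $(x,y)=(x_n,y_{r,n})$ for some $n$ and some $r<\sqrt2$, and it contains $\Oc_w$ otherwise. Call $y\in D_1$ \emph{matched} if, for some $x\in D_0$, the relation
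\[\{(x',y')\in D_0\times D_1\mid B(x',y')=B(x,y)\}\]
is an isomorphism from $D_0$ onto an induced subgraph of $G$ which is closed under adjacency. This is a first-order condition.

If $r<\sqrt2$, then $y_{r,n}$ is matched, as witnessed by $x_n$. If $r>\sqrt2$ and $y_{r,n}$ were matched, the image of the isomorphism would be connected, closed under adjacency, and would contain $y_{r,n}$. It would then be the component of $y_{r,n}$, giving $X\cong Y$. So for $X\not\cong Y$ the matched vertices are exactly the $y_{r,n}$ with $r<\sqrt2$. Hence
\[\Oc_w=\bigcup_{r<\sqrt2}R_r=\bigcup_{y\text{ matched}}\ \bigcap_{x\in D_0}B(x,y)\]
is $\emptyset$-definable.

\smallskip
\emph{Proof of (2).} Let $h\colon X\to Y$ be an isomorphism. The permutation of $D$ which sends $y_{r,n}$ to $y_{r,h(n)}$ for $r>\sqrt2$ and fixes the other indeterminates carries $\lambda_{X,X}$ to $\lambda_{X,Y}$. By Theorem \ref{thm:spine}(3), we may therefore assume $Y=X$.

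Define $\mu\colon\kappa^\times\to I\cup\{\infty\}$ like $\lambda_{X,X}$, but with the fourth case applying to all $r\in\Q$. Let $K=F(\kappa,I,\mu)$. Since $\mu_J=\lambda_{X,X}$, the henselian valuation $v_J$ on $K$ has residue field $k_{X,X}$. Every order automorphism $g$ of $\Q$ acts on $(\kappa,I,\mu)$, through $y_{r,n}\mapsto y_{g(r),n}$, and hence on $K$. It maps $\Oc_J$ to $\Oc_{g(J)}$.

Let $\bar z$ be a finite tuple from $K$. The minimal polynomials of its entries over $\kappa(t^{\Gamma_I})$ involve $y_{r,n}$ and $t_r$ only for $r$ in a finite set $Q_0\subseteq\Q$. Choose $g$ fixing $Q_0$ pointwise with $g(J)\supsetneq J$. Then $g$ permutes the finitely many roots in $K$ of these polynomials, so $g^N$ fixes $\bar z$ for some $N\geq1$. As $g^N(J)\supsetneq J$, the ring $\Oc_J$ is not definable over $\bar z$.
\end{proof}

\begin{theorem}\label{thm:complete}
Among the countable perfect fields of characteristic $p$, the set of those with automatic definability and the set of those with automatic $\emptyset$-definability are both complete coanalytic.
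\end{theorem}

\begin{proof}
Henselianity and non-definability of the valuation are expressed by sets of $\Lval$-sentences. By the L\"owenheim--Skolem theorem, a countable field $k$ lacks automatic definability if and only if there is a \emph{countable} model $(K,v)$ of these sentences together with an isomorphism $Kv\cong k$. This is an analytic condition on $k$, and the same holds without parameters. Completeness follows from Fact \ref{fact:graphs} and Proposition \ref{prop:reduction}.
\end{proof}

The models of a sentence of $\mathcal L_{\omega_1\omega}$ form a Borel set, so neither class is axiomatized by such a sentence.

\begin{corollary}\label{cor:nonelem}
There are countable perfect fields $k\substruct k'$ of characteristic $p$ such that $k$ has automatic $\emptyset$-definability and $k'$ does not have automatic definability. In particular, $k$ does not have uniform $\emptyset$-definability.
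\end{corollary}

\begin{proof}
By Lemma \ref{lem:elem}, the set of pairs $(X,Y)$ for which $k_{X,Y}$ is strongly reflective is Borel. By Proposition \ref{prop:reduction}(2) and Theorem \ref{thm:strong}, it contains all isomorphic pairs. As the isomorphism relation is not Borel, it also contains a pair with $X\not\cong Y$. Let $k=k_{X,Y}$, and let $k'$ be a countable recursively saturated elementary extension. Then Proposition \ref{prop:reduction}(1) applies to $k$ and Corollary \ref{cor:respl} applies to $k'$.
\end{proof}

This completes the proofs of Theorems \ref{thmA} and \ref{thmC}.

\section{Tame Coarsenings}\label{sec:tame}

A henselian valued field of characteristic $p$ is \emph{tame} if it is perfect and defectless. It is noted in \cite[Remark 4.3(4)]{BDJT} that the method used there extends to fields which are elementarily equivalent to a non-trivially valued tame field. This rests on the following result.

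\begin{fact}[{\cite[Theorem 7.1]{Kuh16}}]\label{fact:tame}
Let $(L,u)\subseteq(L',u')$ be tame fields. If $uL\substruct u'L'$ and $Lu\substruct L'u'$, then $(L,u)\substruct(L',u')$.
\end{fact}

We use it to show that the size of our examples is unavoidable. The Frobenius argument in the proof is due to Jahnke and Kartas \cite{JK}, and the last step follows \cite[Section 5]{AJ18}.

\begin{proposition}\label{prop:tame}
Let $k$ be a perfect field of characteristic $p$. Assume that $k$ has only finitely many extensions of each degree, or that $k$ has finite transcendence degree over $\F_p$. Then conditions (a)--(d) of the introduction are equivalent for $k$.
\end{proposition}

\begin{proof}
Let $k$ be t-henselian; we must refute (d). We first find an elementary extension $L$ of $k$ with a non-trivial henselian valuation $u$ such that
\begin{itemize}
\item[$(*)$] every finite extension of $L$ is generated by a root of a monic irreducible polynomial over $\Oc_u$ whose discriminant is a unit.
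\end{itemize}

Suppose that $k$ has finitely many extensions of each degree. Take an $\aleph_1$-saturated non-trivially valued henselian field $(L,v)$ with $k\substruct L$. It has only countably many finite extensions, and we choose for each of them a monic irreducible polynomial over $\Oc_v$ as a generator. By saturation, the values of the discriminants lie in a proper convex subgroup. Let $u$ be the corresponding coarsening.

Suppose instead that $k$ has finite transcendence degree and is not algebraically closed. By \cite[Theorem 7.2 and Remark 7.11]{PZ78} and \cite[p.~203]{Pre91}, $k$ carries a V-topology such that, for each $d$, the polynomial \eqref{eq:hensel} has a root whenever all $a_i$ are close enough to $0$. In characteristic $p$, a V-topology is induced by a valuation $v$ \cite[Appendix B]{EP05}. This valuation has finite rank, so after coarsening we may assume that it has rank one. Fix $t\in k^\times$ with $v(t)>0$. Let $(L,v)$ be a non-principal ultrapower of $(k,v)$ over $\omega$, and let $\Oc_u=\Oc_v[1/t]$. Then $u$ is non-trivial, and it is henselian because $\mf_u\subseteq t^N\Oc_v$ for all $N$.

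Replacing a generator of a finite extension of $k$ by its $p$-th root replaces the discriminant by its $p$-th root. So every finite extension of $k$ is generated by a root of a monic irreducible polynomial over $\Oc_v$ whose discriminant has value at most $v(t)$. For each degree this is a first-order statement. It thus holds in $L$, which gives $(*)$.

By $(*)$ and Hensel's lemma, every finite extension of $(L,u)$ is unramified. So $(L,u)$ is tame with divisible value group. The same is true of $L((s^\Q))$ with the composite of the $s$-adic valuation and $u$. Fact \ref{fact:tame} gives $L\substruct L((s^\Q))$ and $k((s^\Q))\substruct L((s^\Q))$, whence $k\substruct k((s^\Q))$. By Fact \ref{fact:tame} again, $(k((t^\Q)),v_t)$ is an elementary substructure of $k((s^\Q))((t^\Q))$, both for the $t$-adic valuation and for its composite with the $s$-adic one. A formula defining $v_t$ on $k((t^\Q))$ would define both of these, which is impossible.
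\end{proof}

One might now guess that a perfect field lacks automatic definability only if an elementary extension carries a non-trivial tame valuation. This is false too. The field in the next proposition is given in \cite[Remark 4.3(3)]{BDJT} as an example with no such extension.

\begin{proposition}\label{prop:laurent}
Let $\Uc$ be a non-principal ultrafilter on $\omega$. The perfect hull of $\F_p((t))^\Uc$ does not have automatic definability.
\end{proposition}

\begin{proof}
Let $F=\F_p((t))$, and let $w$ be the coarsening of $v_t$ on $L=F^\Uc$ given by the convex subgroup $\Z$. Since $F$ is locally compact, $Lw=F$. The valuation $w$ is not definable, because every non-empty bounded definable subset of the value group of $(L,v_t)$ has a maximum, as it does in $F$. So $(K,w)=(L,w)^\Uc$ is an $\aleph_1$-saturated henselian field with residue field $F^\Uc$, and $w$ is not definable in $K$.

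The extension of $w$ to $K^{\perf}$ has residue field $(F^\Uc)^{\perf}$. Suppose that it is definable over a finite tuple $\bar c$, which we may take in $K$. By saturation and the non-definability of $w$, there are $a\in\Oc_w$ and $b\in K\setminus\Oc_w$ with the same $\Lring$-type over $\bar c$ in $K$. The finite partial elementary maps of the ring $K$ form a back-and-forth system. Extending each of them to the perfect hull of the field generated by its domain gives a back-and-forth system for $K^{\perf}$. Hence $a$ and $b$ have the same type over $\bar c$ in $K^{\perf}$, a contradiction.
\end{proof}

Although reflectivity is a first-order property, it can be hard to decide for a given field. The valued field $(L,w)$ above shows that $\F_p((t))$ is strongly reflective. The henselization $\F_p(t)^h$ would therefore be strongly reflective if $\F_p(t)^h\substruct\F_p((t))$ held, which is an open problem (see \cite{JK}). We do not know the answer to the following.

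\begin{question}
Is $\F_p(t)^h$ strongly reflective?
\end{question}

\end{document}
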